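\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\TT}{\mathbb T}
\newcommand{\co}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\N}{\mathrm N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Hg}{\mathrm{Hg}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\alg}{\mathrm{alg}}
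\newcommand{\bs}{\backslash}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{BigThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Hyp}[Thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\theBigThm}{\Alph{BigThm}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the twisted Gross-Zagier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard's twisted Gross-Zagier theorem computes the central derivative of a Rankin-Selberg $L$-function, for a Hilbert newform with nebentype, as the height of a CM cycle on a Shimura curve of level $\Gamma_0(\fm)\cap\Gamma_1(\fs)$. We give a direct proof, over any totally real field and with the exact constant. No earlier formula of Gross-Zagier type is assumed.
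\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an imaginary quadratic field, let $\chi$ be a nontrivial finite order character of $E^\times\bs\A_E^\times$, and write $\chi_0$ for its restriction to the ideles of $\Q$. Let $f=\sum b_nq^n$ be a normalized newform of weight $2$ and level $N$ whose automorphic representation has central character $\chi_0^{-1}$. Write $N=MS$, where $M$ is the largest divisor of $N$ prime to the conductor of $\chi$. Following Howard \cite{How}, suppose that
\begin{enumerate}
\item the discriminant of $E$ is prime to $N$ and to the conductor of $\chi$,
\item $\chi_p$ factors through the norm for each $p\mid S$,
\item $\chi_0$ has conductor $S$,
\item the primes dividing $M$ split in $E$.
\end{enumerate}
The conductor of $\chi$ is then generated by an integer $C$ divisible by $S$, and the Rankin-Selberg $L$-function $L(s,\chi,f)$ vanishes at its center $s=1$.

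Let $\co\subset\co'$ be the orders of $E$ of conductors $C$ and $C/S$. Choose an invertible ideal $\mathfrak M\subset\co$ with cyclic quotient of order $M$, and a generator $e$ of $\co'/\co$. The triple $Q=(\C/\co,\mathfrak M^{-1}/\co,e)$ is a point of the modular curve $X_\Gamma$ of level $\Gamma=\Gamma_0(M)\cap\Gamma_1(S)$. If $V_T\subset\widehat\co^\times$ is the stabilizer of $e$ and $[\,\cdot\,,E]$ is the arithmetic Artin symbol, then
$$
Q_\chi=\sum_{t\in E^\times\bs\A_{E,f}^\times/V_T}\overline{\chi(t)}\,Q^{[t,E]}
$$
is a divisor of degree zero. Let $Q_{\chi,f}$ be the part of its class in $J_\Gamma(\Q^\alg)\otimes\C$ on which the Albanese Hecke operators of index $n$ prime to $N$ act by $b_n$. (Their normalization is recalled in \S\ref{ss:final}.)

\begin{BigThm}[Howard]\label{A}
$L'(1,\chi,f)=0$ if and only if $Q_{\chi,f}=0$.
\end{BigThm}

Howard obtains this from an exact height formula for Hilbert modular forms \cite[Theorem 5.6.2]{How}. That formula, with the same hypotheses, is Theorem \ref{main} below. The central value formulas also found in \cite{How} are not treated here.

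There are two established routes to the formula. Howard extends the method of Zhang \cite{Zh1,Zh2}, from whom he imports the local intersection theory. He evaluates Whittaker coefficients and orbital integrals case by case at an auxiliary level, and then descends to the level of $f$ using quasi-newforms, toric newvectors, and a continuous family of Maass forms. Alternatively, Cai, Shu and Tian \cite{CST} derive a more general explicit formula from the theorem of Yuan, Zhang and Zhang \cite{YZZ} by constructing test vectors and computing their local periods. This route rests on the book \cite{YZZ}, including Shimizu's lifting, the modularity of a generating series of Hecke correspondences, and an arithmetic theta lifting.

Our proof needs none of these constructions. It also needs no self-intersections, quasi-canonical liftings, or metrized Hodge class. The savings come from three choices.

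First, the analytic kernel is built from the order that defines the Shimura curve. It has exactly the level of the newform, so there is no descent, and its Rankin-Selberg integral reduces at each finite place to an integral over a quadratic order.

Second, Hecke operators are applied only at primes split in $E$. Operators at three such primes remove all degenerate terms. At a nonsplit place there is then just one local function to study, and just one Green's function with which to compare it.

Third, each nonarchimedean Whittaker integral is written as an Abel mean of an orbital integral (Lemma \ref{abel}). This one identity gives the matching of values, the derivative at good inert places, and the singularity of the derivative at bad places. The corresponding geometric singularity is read off from the period map to $\mathbb P^1$.

Much of the design is inherited. The place-by-place comparison and the archimedean argument are due to Gross and Zagier \cite{GZ}. The kernel is an instance of the one in \cite{YZZ}, which combines Waldspurger's construction \cite{Wal} with Kudla's incoherent Eisenstein series \cite{Kud}. The removal of degenerate terms at auxiliary split places is adapted from \cite{YZZ}. It was Zhang \cite{Zh1} who saw that only singularities need to be matched at bad places, since the remainder is a vanishing toric period; Qiu \cite{Qiu} combines the last two ideas over function fields. Separating representations by split Hecke operators is borrowed from W.~Zhang \cite{WZ}. A different recent approach, by the doubling method on compact unitary Shimura curves, is due to Liu \cite{Liu}.

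We take as known the basic theory of the Weil representation, Eisenstein series, newforms and the Jacquet-Langlands correspondence. The other quoted results are the holomorphic projection formula \eqref{holproj}, the facts on local heights and on the reduction of Shimura curves listed in \S\ref{ss:curves}, and two statements at the start of \S\ref{ss:final}. None of them concerns the derivative of an $L$-function.

\subsection{Notation and conventions}\label{ss:notation}

From now on $F$ is a totally real field of discriminant $D_F$ with adele ring $\A$, and $E/F$ is a CM extension with discriminant $\fd$ and quadratic character $\omega$. Put $\co_{\mathfrak b}=\co_F+\mathfrak b\co_E$. At a finite place $v$ we write $\co_v$, $\varpi$ and $q$ for the integers of $F_v$, a uniformizer, and the order of the residue field. Let $Z\subset T$ be $F^\times\subset E^\times$, viewed as algebraic groups over $F$.

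Let $\chi$ be a finite order character of $T(F)\bs T(\A)$, with restriction $\chi_0$ to $Z(\A)$ and automorphic induction $\Pi_\chi$. Let $\Pi$ be a cuspidal representation of $\GL_2(\A)$ of parallel weight $2$, central character $\chi_0^{-1}$ and conductor $\fn=\fm\fs$, where $\fm$ is the largest divisor of $\fn$ prime to the conductor of $\chi$. The function $L(s,\Pi\times\Pi_\chi)$ has center $1/2$ and includes the factor $(2(2\pi)^{-s-1/2}\Gamma(s+1/2))^2$ at each infinite place. Our assumptions are those of \cite[\S5]{How}.

\begin{Hyp}\label{hyp}
The ideal $\fd$ is prime to $\fn$ and to the conductor of $\chi$, and $\omega(\fm)=(-1)^{[F:\Q]-1}$. For $v\mid\fs$ we have $\chi_v=\nu_v\circ\N$ for some character $\nu_v$, and $\Pi_v$ is a principal series $\Pi(\mu_v,\chi_{0,v}^{-1}\mu_v^{-1})$ with $\mu_v$ unramified.
\end{Hyp}

Thus $\chi_0$ has conductor $\fs$, and $\chi$ has conductor $\fc\co_E$ for an ideal $\fc$ of $\co_F$ divisible by $\fs$. For $v\mid\fc$ the base change of $\Pi_v$ to $E_v$, twisted by $\chi_v$, is induced from ramified characters. Hence
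\begin{equation}\label{Lc}
L_v(s,\Pi\times\Pi_\chi)=1\qquad(v\mid\fc).
\end{equation}
A prime is called \emph{good} if it splits in $E$ and does not divide $\fd\fn\fc$.

Let $\B$ be the quaternion algebra over $\A$ ramified at the infinite places and at the inert $v$ with $\ord_v(\fm)$ odd. The number of these places is odd. Fix an embedding $\A_E\to\B$, and write $G(F_v)=\B_v^\times$ and $G(\A_f)=\B_f^\times$. For a place $v$ nonsplit in $E$, let $B(v)$ be the quaternion algebra over $F$ whose invariants differ from those of $\B$ exactly at $v$. We embed $E$ in $B(v)$ and identify $B(v)$ with $\B$ away from $v$, compatibly with $E$. When $v$ is understood, $\tilde G$ is the multiplicative group of $B(v)$. A superscript $v$ omits the component at $v$.

Each of these algebras is the orthogonal sum, for the reduced norm $\N$, of the quadratic subalgebra and a complement marked by a superscript $-$. For an invertible $h=h^++h^-$ put
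$$
\eta(h)=\N(h^+)/\N(h),\qquad \xi(h)=\N(h^-)/\N(h)=1-\eta(h).
$$

\section{The kernel and the Rankin-Selberg integral}

\subsection{Automorphic forms}\label{ss:forms}

Let $\psi$ be the standard character of $\A/F$, equal to $e^{2\pi ix}$ at infinite places, and let $\delta\in\A_f^\times$ generate the different of $F$. Additive measures are self-dual. At finite places $d^\times a$ and $dt$ give volume one to $\co_v^\times\subset Z(F_v)$ and $\co_{\fc,v}^\times\subset T(F_v)$. At infinite places $d^\times a=da/|a|$, and $dt$ pushes forward under $\N$ to $d^\times a$ on $\R_{>0}$. Put
$$
n(b)=\begin{pmatrix}1&b\\&1\end{pmatrix},\qquad
d(a)=\begin{pmatrix}a&\\&1\end{pmatrix},\qquad
w=\begin{pmatrix}&1\\-1&\end{pmatrix}.
$$
We take $K=d(\delta)^{-1}\GL_2(\widehat\co_F)d(\delta)$, and conjugate the usual $K_1(\fn)\subset K_0(\fn)$ in the same way. Define $Y(g)=|a|$ for $g\in Z(\A)n(\A)d(a)K\,\mathrm{SO}_2(F_\infty)$.

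Let $\mathcal A$ be the space of $K_1(\fn)$-fixed holomorphic cusp forms of parallel weight $2$ and central character $\chi_0$. It meets $\overline\Pi$ in a line. Let $\phi$ be the vector on this line whose Whittaker function $\prod W_v$ satisfies $W_v(1)=1$ for finite $v$ and $W_v(d(a))=2ae^{-2\pi a}$ for infinite $v$ and $a>0$. Petersson products are integrals over $Z(\A)\GL_2(F)\bs\GL_2(\A)/\mathrm{SO}_2(F_\infty)$, with measure $y^{-2}dx\,dy$ at infinite places and with the image of $K_0(\fn)$ of volume one. Then $\|\phi\|$ is the norm denoted $\|\phi_\Pi\|_{K_0(\fn)}$ in \cite{How}.

For $\fa=a\co_F$ prime to $\fd\fn\fc$, with $a\in\A_f^\times$ trivial away from $\fa$, the Hecke operator $T_\fa$ sums right translates over the cosets of integral matrices of determinant generating $\fa$. It acts on spherical functions on $\GL_2$, $G$ or $\tilde G$. On Whittaker functions,
\begin{equation}\label{heckeW}
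W_{T_\fa\Psi}(g_\infty)=|a|^{-1}W_\Psi(d(a)g_\infty).
\end{equation}
Let $\lambda(R)$ be the eigenvalue of a Hecke operator $R$ on $\phi$. As $\Pi$ is unitary and generic, $|\lambda(T_\fp)|<q+1$. For $\fp\nmid\fc$ let $r_\chi(\fp^n)$ be the sum of $\chi$ over the integral ideals of $E$ of norm $\fp^n$.

\subsection{An order and its Schwartz function}\label{ss:order}

We use the order $\cS=\prod\cS_v\subset\B_f$ of \cite[\S4.1]{How}. If $v\mid\fd$, then $\cS_v$ is a maximal order containing $\co_{E,v}$. If $v\nmid\fd\fc$, then $\cS_v=\co_{E,v}\oplus\cS_v^-$, where $\cS_v^-=\co_{E,v}j$ for some $j\in\B_v^-$ with $\N(j)\co_v=\fm_v$. If $v\mid\fc$, identify $\B_v=\mathrm{End}_{F_v}(E_v)$ and let $\cS_v$ be the ring preserving both $\co_{\fc,v}$ and $\co_{\fc/\fs,v}$.

In the last case choose a basis $1,e_2$ of $\co_{\fc/\fs,v}$. Then $\cS_v$ consists of the integral matrices that are upper triangular modulo $\fs$. Let $\vartheta'$ and $\vartheta$ be the upper left and lower right entries modulo $\fs$. We have $\vartheta\vartheta'\equiv\N$. On $E_v\cap\cS_v=\co_{\fc,v}$ both maps send $x+y$ to $x$, for $x\in\co_v$ and $y\in\fc\co_{E,v}$. Therefore
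\begin{equation}\label{chitheta}
\chi=\chi_0\circ\vartheta=\chi_0\circ\vartheta'\quad\text{on }\co_{\fc,v}^\times .
\end{equation}

The Weil representation of $\GL_2(F_v)$ on Schwartz functions on $\B_v\times F_v^\times$ is given by
$$
r(n(b))\Omega(x,u)=\psi(bu\N(x))\Omega(x,u),\qquad
r(\mathrm{diag}(a,a'))\Omega(x,u)=|a/a'|\,\Omega(ax,u/aa'),
$$
while $r(w)$ is the Weil index times the Fourier transform in $x$ for the form $u\N$; see \cite{Wal} or \cite[\S2.1]{YZZ}. It is the product of the analogous representations for $E_v$ and $\B_v^-$, in which $|a/a'|$ becomes $\omega(a)|a/a'|^{1/2}$. We write $d_uy$ for the self-dual measure on $(\B_v^-,u\N)$.

Fix $\beta\in C_c^\infty(\R_{>0})$ with $\int\beta\,d^\times u=1$. Define $\Omega=\prod\Omega_v$ by
$$
\Omega_v(x,u)=\begin{cases}
\mathbf 1_{\cS_v}(x)\mathbf 1_{\co_v^\times}(u)&\text{if }v\nmid\fs\infty,\\
\overline\chi_0(u\vartheta'(x))\mathbf 1_{\cS_v}(x)\mathbf 1_{\co_v^\times}(u)&\text{if }v\mid\fs,\\
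\beta(u)e^{-2\pi u\N(x)}&\text{if }v\mid\infty.
\end{cases}
$$
In the middle line, and in the next proof, $\chi_0$ is a character modulo $\fs_v$, extended by zero to nonunits.

\begin{Lem}\label{level}
The function $\Omega$ is fixed by $K_1(\fn)$. Let $k\in K_v$ and $x\in E_v$.
\begin{enumerate}
\item If $v\mid\fm$, then $r(k)\Omega_v(x,u)=c(k)\Omega_v(x,u)$, where $c-L_v(1,\omega)^{-1}\mathbf 1_{K_0(\fm_v)}$ is right invariant under $K_0(\varpi^{-1}\fm_v)$.
\item If $v\mid\fs$ and $k\notin K_0(\fs_v)$, then $r(k)\Omega_v(x,u)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
After conjugating by $d(\delta)$ we may assume that $\psi_v$ is unramified and $K_v=\GL_2(\co_v)$. Since $d(\co_v^\times)$ fixes $\Omega_v$, we may take $k=(k_{ij})\in\SL_2(\co_v)$ and $u\in\co_v^\times$.

If $v\nmid\fs$, then $\N$ is integral on $\cS_v$ and has values in $\fm_v^{-1}$ on the dual lattice. So $\Omega_v$ is fixed by the upper unipotent, lower unipotent and diagonal elements of $K_0(\fm_v)$, which generate that group.

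If $v\mid\fm$, then $\co_{E,v}$ is self-dual, so the first formula of (a) holds with $c(k)=r(k)\mathbf 1_{\cS_v^-}(0)$. This function is left invariant under upper triangular matrices and right invariant under $K_0(\fm_v)$. It therefore depends only on $i=\max(0,\ord_v(\fm)-\ord_v(k_{21}))$. On a lower unipotent matrix it is the Gauss sum
$$
\int_{\co_{E,v}}\psi(\varpi^{-i}\N(y))\,dy=(\omega(\varpi)/q)^i.
$$
Subtracting $1-\omega(\varpi)/q$ where $i=0$ leaves a function of $\max(i,1)$. This proves (a).

If $v\mid\fs$, put $\Lambda=\co_{\fc/\fs,v}$ and write $x\in\B_v$ as a pair of columns $(x_1,x_2)=(x\cdot1,xe_2)$. Then $\Omega_v(x,u)=\overline\chi_0(u)\varphi(x_1)\mathbf 1_\Lambda(x_2)$, where $\varphi$ is supported on $\Lambda$ and $\varphi(a+be_2)=\overline\chi_0(a)\mathbf 1_{\fs_v}(b)$. A Fourier transform in $x_2$ turns the action of $\SL_2$ into right translation, whence
$$
r(k)\Omega_v(x,u)=\overline\chi_0(u)\mathbf 1_\Lambda(x_1)\int_\Lambda\varphi(k_{11}x_1+k_{21}y)\,\psi(-u\det(y,x_2))\,dy .
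$$
For $k_{21}\in\fs_v$ this is $\chi_0(k_{22})\Omega_v(x,u)$. Suppose $k_{21}\notin\fs_v$ and $x\in E_v$. If $x_1\in\Lambda$ then $x_2\in\Lambda$, as $\Lambda$ is a ring. The integral is then a multiple of the average of $\overline\chi_0$ over a coset of $k_{21}\co_v$. It vanishes because $\chi_0$ is primitive modulo $\fs_v$.
\end{proof}

\subsection{The kernel $\Theta$}

Let $\ell_v(s)$ be $L_v(2s+1,\omega)$ for $v\nmid\fc\infty$, be $1$ for $v\mid\fc$, and be $1/\pi$ for $v\mid\infty$. Put $\ell=\prod\ell_v$. With $P$ the upper triangular subgroup, define for $\mathrm{Re}(s)\gg0$
$$
\Theta_s(g)=\ell(s)\int\limits_{T(F)\bs T(\A)}\chi(t)\sum_{\gamma\in P(F)\bs\GL_2(F)}Y(\gamma g)^s\sum_{(x,u)\in E\times F^\times}r(\gamma g)\Omega(t^{-1}x,\N(t)u)\,dt .
$$
This has parallel weight $2$, level $K_1(\fn)$ and central character $\chi_0$. Since $\Omega$ is compactly supported in $u$, only a compact set of $t$ and finitely many $u$ contribute.

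For fixed $t$ and $u$, the sum over $\gamma$ (taken in $\SL_2$) and $x$ is a finite sum of products of a theta series for $E$ and an Eisenstein series for $(\B^-,u\N)$. The latter space is incoherent: the product of its Weil indices is $-1$. Its Eisenstein series are holomorphic at $s=0$ and vanish there \cite[\S2]{Kud}. Thus $\Theta_0=0$. Let $\Theta'$ be the derivative at $s=0$.

Unfolding the integral over $t$ will produce the function
$$
\Phi(x,u)=\prod_v\Phi_v(x,u)=\int_{T(\A)}\chi(t)\,\Omega(t^{-1}x,\N(t)u)\,dt .
$$
It satisfies $\Phi(tx,u/\N(t))=\chi(t)\Phi(x,u)$. For $v\mid\infty$ we have $\Phi_v(x,u)=e^{-2\pi u\N(x)}$ if $u>0$, and $\Phi_v(x,u)=0$ otherwise.

\subsection{The Rankin-Selberg $L$-function}

\begin{Prop}\label{RS}
We have $L(1/2,\Pi\times\Pi_\chi)=0$ and
$$
\langle\Theta',\phi\rangle=2^{-[F:\Q]}D_F^{-1/2}L'(1/2,\Pi\times\Pi_\chi).
$$
\end{Prop}

\begin{proof}
Unfold the sum over $\gamma$ in $\langle\Theta_s,\phi\rangle$. The terms with $x=0$ disappear since $\phi$ is cuspidal. The other pairs $(x,u)$ form a single free orbit under $T(F)\times d(F^\times)$. What remains is
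$$
\ell(s)\int_{Z(\A)n(F)\bs\GL_2(\A)}Y(g)^s\,r(g)\Phi(1,1)\,\overline{\phi(g)}\,dg .
$$
In Iwasawa coordinates our measure gives $n(\delta^{-1}\widehat\co_F)$ volume one, and so gives $n(F)\bs n(\A)$ volume $D_F^{-1/2}$. Hence $\langle\Theta_s,\phi\rangle=D_F^{-1/2}\prod_v\ell_v(s)\mathcal Z_v(s)$, where
$$
\mathcal Z_v(s)=\sum_{k\in K_v/K_0(\fn_v)}\int_{F_v^\times}|a|^{s-1}\,\overline{W_v(d(a)k)}\;r(d(a)k)\Phi_v(1,1)\,d^\times a,
$$
with only $k=1$ present for $v\mid\infty$. The term $k=1$ equals
$$
\mathcal Z_v^1(s)=\int_{T(F_v)}\int_{F_v^\times}|a|^s\,\overline{W_v(d(a))}\,\chi_0(a)\overline\chi(t)\,\Omega_v(t,a/\N(t))\,d^\times a\,dt .
$$
Abbreviate $L_v=L_v(s+1/2,\Pi\times\Pi_\chi)$.

If $v=\fp\nmid\fc\infty$, then $\mathcal Z_v^1=\sum_{n\ge0}r_\chi(\fp^n)\overline{W_v(d(\varpi^n))}q^{-ns}$. By Rankin's identity this is $L_v/L_v(2s+1,\omega)$ if $v\nmid\fm$, so that $\ell_v\mathcal Z_v=L_v$. If $v\mid\fm$ the sum is $L_v$. In this case the average of the newvector $W_v$ over $K_0(\varpi^{-1}\fm_v)$ is zero, so Lemma \ref{level}(a) gives $\mathcal Z_v=\ell_v(0)^{-1}L_v$.

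If $v\mid\fc$, then $\mathcal Z_v=\mathcal Z_v^1$, by Lemma \ref{level}(b) when $v\mid\fs$. The variable $t$ lies in $\co_{\fc,v}$, and the units contribute $1$ by \eqref{chitheta}. When $v\mid\fs$, the function $\Omega_v$ vanishes on the nonunits. When $v\nmid\fs$, the nonunits form the set $\varpi\co_{\fc/\varpi,v}$. This is stable under $\co_{\fc/\varpi,v}^\times$, on which $\chi$ is nontrivial, so it contributes zero. Thus $\ell_v\mathcal Z_v=1=L_v$ by \eqref{Lc}.

If $v\mid\infty$, then $\mathcal Z_v=2(4\pi)^{-s-1}\Gamma(s+1)$, and $\ell_v\mathcal Z_v/L_v$ equals $1/2$ at $s=0$. Both claims now follow from $\Theta_0=0$.
\end{proof}

\subsection{Auxiliary primes and holomorphic projection}\label{ss:aux}

Fix three distinct good primes $\fp_0,\fp_1,\fp_2$. We require $\fp_0$ to split completely in a finite Galois extension $F_0/F$ containing the field cut out by $\chi$; a further condition on $F_0$ is imposed in \S\ref{ss:curves}. Put
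$$
\tau=T_{\fp_0}-\N_{F/\Q}(\fp_0)-1,\qquad
R_0=\prod_{i=1}^2\big(T_{\fp_i^{n_i}}-r_\chi(\fp_i^{n_i})\big).
$$
At a good prime $\lambda(T_{\fp^2})=\lambda(T_\fp)^2-q\chi_0(\fp)$, whereas $r_\chi(\fp^2)=r_\chi(\fp)^2-\chi_0(\fp)$. We may therefore choose $n_i\in\{1,2\}$ so that
\begin{equation}\label{nonzero}
\lambda(\tau^2R_0)\ne0 .
\end{equation}
Let $\TT$ be the polynomial algebra over $\C$ in the $T_\fp$ for good $\fp\ne\fp_1,\fp_2$.

\begin{Lem}\label{decay}
The function $\tau^2\Theta'$ is rapidly decreasing.
\end{Lem}

\begin{proof}
On a Siegel set, replacing each theta series and Eisenstein series by its constant term changes $\Theta_s$ by a rapidly decreasing function, uniformly for $s$ near $0$. The result is a sum $C_s^++C_s^-$, coming from the two parts of the constant term of an Eisenstein series. For $a\in F_{\fp_0}^\times$, left translation by $d(a)$ multiplies the integrand of $C_s^\pm$ by $|a|^{1\pm s}$ and replaces $u$ by $u/a$. The latter change is absorbed by the integral over $t$, as $\fp_0$ splits and $\chi_{\fp_0}=1$. So $C_s^\pm$ is an eigenfunction of $T_{\fp_0}$ with eigenvalue $q^{1\pm s}+q^{\mp s}$, and $\tau^2C_s^\pm=O(s^2)$.
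\end{proof}

For $R\in\TT$, write the Whittaker function of $R\tau^2R_0\Theta'$ at $d(a)$, with $a\in F_\infty^\times$ totally positive, as $c_R(a)\prod_{v\mid\infty}W_v(d(a_v))$. Let $\mathbf a(R)$ be the first Fourier coefficient of the orthogonal projection of $R\tau^2R_0\Theta'$ to $\mathcal A$, normalized so that the first coefficient of $\phi$ is $1$. By Lemma \ref{decay} the holomorphic projection formula (\cite[IV.6]{GZ}, \cite[\S6.5]{YZZ}) applies with no correction terms:
\begin{equation}\label{holproj}
\mathbf a(R)=\lim_{\epsilon\to0^+}\int_{a\gg0}c_R(a)\prod_{v\mid\infty}\frac{(4\pi a_v)^{1+\epsilon}e^{-4\pi a_v}}{\Gamma(1+\epsilon)}\,d^\times a_v .
\end{equation}

\section{CM cycles and Whittaker coefficients}

\subsection{The special cycle}

Let $V\subset\cS^\times$ be the kernel of $\vartheta:\cS^\times\to(\co_F/\fs)^\times$. A \emph{CM cycle} is a finitely supported function on $T(F)\bs G(\A_f)/V$. By \eqref{chitheta} there is a CM cycle $Q_\chi=\prod Q_{\chi,v}$ supported on $T(\A_f)V$ and equal to $\chi$ on $T(\A_f)$. For $h\in G(\A_f)$ and $\fa$, $a$ as in \S\ref{ss:forms},
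\begin{equation}\label{PhiQ}
|a|^{-1}r(d(a))\Phi_f(h,\N(h)^{-1})=(T_\fa Q_\chi)(h).
\end{equation}
Indeed, $\Omega_v(h,\N(h)^{-1})=\chi_0(\vartheta(h))\mathbf 1_{\cS_v^\times}(h)$ and $\cS_v^\times=\co_{\fc,v}^\times V_v$, which settles the places $v\nmid\fa$. For $v\mid\fa$ let $H$ be the set of elements of $\cS_v$ with norm in $a\co_v^\times$. The two sides are the integrals of $\chi(t)$ over $t^{-1}h\in a^{-1}H$ and over $t^{-1}h\in H^{-1}$, and these sets are equal.

For $R\in\TT$ put
$$
D_R^\circ=R\tau R_0Q_\chi,\qquad D_R=\tau D_R^\circ .
$$
These cycles transform by $\chi$ under left translation by $T(\A_f)$. At a good prime we have $(T_{\fp^n}Q_{\chi,\fp})(1)=r_\chi(\fp^n)$, and so
\begin{equation}\label{support}
D_R^\circ(h)=D_R(h)=0\quad\text{if }h_{\fp_i}\in T(F_{\fp_i})V_{\fp_i}\text{ for }i=1\text{ or }i=2 .
\end{equation}
As $j\in V_{\fp_i}$, this applies whenever $\eta(h_{\fp_i})\xi(h_{\fp_i})=0$.

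For a function $\varphi$ on $T(F)\bs T(\A_f)$ with central character $\chi_0$, define
$$
\cP(\varphi)=\int_{T(F)Z(\A_f)\bs T(\A_f)}\overline\chi(t)\varphi(t)\,dt .
$$

\subsection{Local calculations}

For $\eta\in F^\times$ and $\xi=1-\eta$, the local Whittaker integral is
$$
J_{s,v}(g,\eta)=\int_{F_v}Y(wn(b)g)^s\int_{\B_v^-}r(g)\Phi_v(1+y,\eta)\,\psi\big(b(\eta\N(y)-\xi)\big)\,d_\eta y\,db .
$$
In this subsection $\xi\ne0$. For finite $v$ put $\kappa_v=|\delta\fd\fc^2|_v^{1/2}$, so that
$$
\kappa=\prod_v\kappa_v=\big(D_F\,\N_{F/\Q}(\fd\fc^2)\big)^{-1/2}.
$$
Write $\Av(O;X)$ for the average of a function $O$ over a ball $X\subset F_v$.

\begin{Lem}\label{abel}
Let $v$ be finite, let $a,u\in F_v^\times$, and let $\varphi$ be a Schwartz function on $\B_v^-$. For $\rho\in F_v^\times$ put
$$
O(\rho)=\int_{Z(F_v)\bs T(F_v)}\varphi(t^{-1}yt)\,dt
$$
if $\rho=u\N(y)$ for some $y\in\B_v^-$, and $O(\rho)=0$ otherwise. Then
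\begin{multline*}
\ell_v(0)\int_{F_v}Y(wn(b)d(a))^s\int_{\B_v^-}\varphi(y)\,\psi\big(b(u\N(y)-\xi)\big)\,d_uy\,db\\
=\kappa_v\,|\delta^2/a|_v^s\,(1-q^{-2s})\sum_{n\ge0}q^{-2ns}\Av(O;\xi+\varpi^na^{-1}\co_v).
\end{multline*}
This is entire in $s$, with value $\kappa_vO(\xi)$ at $s=0$.
\end{Lem}

\begin{proof}
By Hilbert's Theorem 90 the nonzero fibers of $u\N$ are single conjugacy classes under $T(F_v)$. So $\varphi\,d_uy$ pushes forward to a constant multiple of $O(\rho)\,d\rho$. To find the constant, take for $\varphi$ the characteristic function of $\co_{E,v}^\times y$ and let $\rho=u\N(y)$. This set has volume $|\rho\delta|_v|\fd|_v^{1/2}\zeta_{E,v}(1)^{-1}$. Its image has volume $e_v^{-1}|\rho|_v|\delta|_v^{1/2}\zeta_{F,v}(1)^{-1}$, where $e_v$ is the ramification index of $E_v/F_v$. On the image, $O=e_v[\co_{E,v}^\times:\co_{\fc,v}^\times]$, and for $v\mid\fc$ this index is $|\fc|_v^{-1}L_v(1,\omega)^{-1}$. The constant is therefore $\kappa_v/\ell_v(0)$. Now insert
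$$
Y(wn(b)d(a))^s=|\delta^2/a|_v^s\,(1-q^{-2s})\sum_{n\ge0}q^{-2ns}\,\mathbf 1_{\varpi^{-n}a\delta^{-1}\co_v}(b)
$$
and integrate over $b$. The last assertion holds because the averages equal $O(\xi)$ for large $n$.
\end{proof}

For almost all $v$, the averages occurring in $J_{s,v}(1,\eta)$ are $L_v(1,\omega)$ for $n=0$ and $1$ for $n>0$. Thus $\ell_v(s)J_{s,v}(1,\eta)=1$.

Now let $v$ be finite and nonsplit. The nonzero norms from $\B_v^-$ and from $B(v)_v^-$ are the two cosets of $\N(E_v^\times)$ in $F_v^\times$; call the first one $\mathcal C$. For $h\in\tilde G(F_v)$ and $\rho\ne0$, let $O_h(\rho)$ be the mean of $\Phi_v(h^++y,\N(h)^{-1})$ over the compact set $\{y\in\B_v^-:\N(y)=\rho\N(h)\}$, or zero if this set is empty. If $h\notin T(F_v)$ then $O_h$ vanishes near $\xi(h)$, and we define the \emph{multiplicity}
$$
m_v(h)=\log q\sum_{n\ge0}\Av(O_h;\xi(h)+\varpi^n\co_v).
$$
It is locally constant off $T(F_v)$, and $m_v(th)=m_v(ht)=\chi(t)m_v(h)$ for $t\in T(F_v)$. Its support is relatively compact modulo the center: once $\N(h)$ is scaled into a compact set, both $h^+$ and $\xi(h)$ are bounded on it. If $\eta=\eta(\gamma)$ for some $\gamma\in\tilde G(F_v)$ with $\gamma^+=1$, then Lemma \ref{abel} gives $J_{0,v}(1,\eta)=0$ and
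\begin{equation}\label{Jfinite}
\ell_v(0)J'_{0,v}(1,\eta)=2\kappa_v\int_{Z(F_v)\bs T(F_v)}m_v(t^{-1}\gamma t)\,dt .
\end{equation}

\begin{Lem}\label{mult}
Let $v$ be finite and nonsplit.
\begin{enumerate}
\item For $t\in T(F_v)$, the function $m_v(h)+\frac12\chi(t)\log|\xi(h)|_v$ is constant for $h\notin T(F_v)$ near $t$.
\item Suppose $v\nmid\fd\fn\fc$, and let $\tilde\co$ be the maximal order of $B(v)_v$. Then $m_v$ is supported on $T(F_v)\tilde\co^\times$, and $m_v(h)=\frac12(\ord_v\,\xi(h)+1)\log q$ for $h\in\tilde\co^\times$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $\alpha_n=\Av(\mathbf 1_{\mathcal C};\varpi^n\co_v)$. If $v$ is ramified then $\alpha_n=1/2$, and if $v$ is inert then $\alpha_n+\alpha_{n+1}=1$.

(a) For $h$ near $t$ we have $O_h=O_t$, and $O_t=\chi(t)\mathbf 1_{\mathcal C}$ on some $\varpi^k\co_v$ by \eqref{PhiQ}. Hence $m_v(h)$ is a constant plus $\chi(t)\log q\cdot A(\xi(h))$, where
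$$
A(\xi)=\sum_{n\ge k}\Av(\mathbf 1_{\mathcal C};\xi+\varpi^n\co_v)\qquad(0\ne\xi\in\varpi^k\co_v,\ \xi\notin\mathcal C).
$$
If $\nu\in\N(E_v^\times)$ has valuation $i\ge0$, then scaling by $\nu$ gives
$$
A(\nu\xi)-A(\xi)=\alpha_k+\dots+\alpha_{k+i-1}=i/2,
$$
since $i$ is even in the inert case. Any two of our $\xi$ differ by a norm, so $A(\xi)-\frac12\ord_v(\xi)$ is constant.

(b) If $h\notin T(F_v)\tilde\co^\times$, then $\N(h)$ has odd valuation and $\Phi_v(\,\cdot\,,\N(h)^{-1})=0$. If $h\in\tilde\co^\times$, then $O_h=\mathbf 1_{\mathcal C\cap\co_v}$ and $i=\ord_v\,\xi(h)$ is odd and positive. The sum defining $m_v(h)$ is $\alpha_0+\dots+\alpha_i=(i+1)/2$.
\end{proof}

Finally let $v$ be infinite and $a>0$. If $\eta<0$ then $J_{s,v}(d(a),\eta)=0$. If $\eta>0$, then $d_\eta y$ pushes forward to $2\pi\,d\rho$ on $\R_{>0}$, and
\begin{align*}
J_{s,v}(d(a),\eta)&=a^{1+s}e^{-2\pi a\eta}\int_\R\frac{e^{-2\pi ib\xi}\,db}{(a-ib)^{1+s}(a+ib)^s}\\
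&=a^{1+s}e^{-2\pi a}\frac{(2\pi)^{1+2s}}{\Gamma(s)\Gamma(1+s)}\int_{\max(0,-\xi)}^\infty(\rho+\xi)^s\rho^{s-1}e^{-4\pi a\rho}\,d\rho .
\end{align*}
The second line follows on writing both factors of the denominator as gamma integrals and applying Fourier inversion. For $\xi>0$ we obtain $\ell_vJ_{0,v}=W_v(d(a))$. For $\xi<0$ we obtain $J_{0,v}=0$ and
\begin{equation}\label{Jinfinite}
\ell_vJ'_{0,v}(d(a),\eta)=W_v(d(a))\int_{-\xi}^\infty e^{-4\pi a\rho}\,\frac{d\rho}\rho .
\end{equation}
The average in \eqref{holproj} turns $e^{-4\pi a\rho}$ into $(1+\rho)^{-1-\epsilon}$. Accordingly, for $h\in\tilde G(F_v)$ outside $T(F_v)$ we put
$$
m_{v,\epsilon}(h)=\frac12\int_{-\xi(h)}^\infty\frac{d\rho}{\rho(1+\rho)^{1+\epsilon}}
$$
if $\xi(h)<0$, and $m_{v,\epsilon}(h)=0$ otherwise. The second case is that of $\eta(h)\le0$.

\subsection{The first Fourier coefficient}

For finite nonsplit $v$ write $D_R=Q_{\chi,v}\otimes D_R^v$, and define a Poincar\'e series on $\tilde G(F_v)\times G(\A_f^v)$ by
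\begin{equation}\label{poincare}
\cK_vD_R(h)=\sum_{\gamma\in T(F)\bs\tilde G(F)}m_v(\gamma h_v)\,D_R^v(\gamma h^v).
\end{equation}
Terms with $D_R^v(\gamma h^v)=0$ are omitted. The sum is locally finite, because $\tilde G(F)/Z(F)$ is discrete in $\tilde G(\A_f)/Z(\A_f)$ and the summand has compact support modulo $T(F)Z(\A_f)$. For infinite $v$ define $\cK_{v,\epsilon}D_R$ in the same way, from $m_{v,\epsilon}$ and $D_R^v=D_R$. This converges absolutely for $\epsilon>0$, since a Fuchsian group has $O(x)$ orbit points in a disc of area $x$ about a fixed center. We put $\cK_vD_R=\lim_{\epsilon\to0^+}\cK_{v,\epsilon}D_R$; the limit is shown to exist in Proposition \ref{arch}. By \eqref{support}, all these series are defined on $T(\A_f)$.

\begin{Prop}\label{analytic}
For every $R\in\TT$ we have $\displaystyle\mathbf a(R)=-2\kappa\sum_{v\ \mathrm{nonsplit}}\cP(\cK_vD_R)$.
\end{Prop}

\begin{proof}
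Multiply the Fourier expansions of the theta and Eisenstein series. The Whittaker function of $\Theta_s$ is $\ell(s)$ times
\begin{equation}\label{whit}
Y(g)^sr(g)\Phi(1,1)-\int_{T(F)\bs T(\A)}\chi(t)\sum_{(x,u)\in E\times F^\times}I_s(g;t^{-1}x,\N(t)u)\,dt ,
\end{equation}
where the sign is the Weil index of $\B^-$ and
$$
I_s(g;x,u)=\int_\A Y(wn(b)g)^s\int_{\B^-}r(g)\Omega(x+y,u)\,\psi\big(b(u\N(x+y)-1)\big)\,d_uy\,db .
$$
The terms with $x\ne0$ unfold to $\sum_{\eta\in F^\times}\prod_vJ_{s,v}(g,\eta)$. Call the first term of \eqref{whit}, the term $\eta=1$, and the total contribution of $x=0$ \emph{degenerate}. Each is holomorphic at $s=0$, and the expansion converges uniformly near $s=0$.

We first show that $R_0$ multiplies each degenerate term by $O(s^2)$. Let $\fp$ be good and $a=\varpi^n$. The substitution $(y,b)\mapsto(y/a,ab)$ gives
$$
q^nI_{s,\fp}(d(a);x,u)=q^{ns}\,\mathbf 1_{\co_{E,\fp}}(ax)\,\mathbf 1_{\co_\fp^\times}(u/a)\,\sigma_s\big(a(1-u\N(x))\big),
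$$
where $\sigma_s(\xi)$ is the integral of Lemma \ref{abel} for $\varphi=\mathbf 1_{\cS_\fp^-}$, with the parameters $a,u$ of that lemma equal to $1$. By \eqref{heckeW}, the operator $T_{\fp^n}$ therefore multiplies the term $\eta=1$ by $q^{ns}r_\chi(\fp^n)$. It multiplies the first term by $q^{-ns}r_\chi(\fp^n)$, by \eqref{PhiQ}. The term $x=0$ vanishes unless $\chi_\fp=\nu\circ\N$ for some $\nu$, since the rest of its integrand depends only on $\N(t)$. In that case it is multiplied by $q^{ns}\nu(a)\sigma_s(a)/\sigma_s(1)$. By Lemma \ref{abel} this factor equals $(n+1)\nu(a)=r_\chi(\fp^n)$ at $s=0$. So in all three cases each factor of $R_0$ supplies a zero at $s=0$, and the degenerate terms do not contribute to $c_R$.

Now let $\eta\ne0,1$. The set of $v$ with $\xi/\eta\notin\N(\B_v^-)$ consists of an odd number of nonsplit places, and $J_{0,v}$ vanishes at each. So $\eta$ contributes to the derivative only if this set is a single place $v$. By the Hasse norm theorem, this means that $\eta=\eta(\gamma)$ for some $\gamma=1+y\in\tilde G(F)$ with $0\ne y\in B(v)^-$. Such a $\gamma$ is unique up to conjugation by $T(F)$, which acts with stabilizer $Z(F)$.

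Write $R\tau^2R_0$ as a linear combination of operators $T_\fa$. Use \eqref{heckeW}, \eqref{PhiQ} and Lemma \ref{abel} at the finite places other than $v$, and \eqref{Jfinite} or \eqref{Jinfinite} at $v$. For finite $v$, the contribution of $\eta$ to the integral in \eqref{holproj} is
$$
-2\kappa\int_{Z(\A_f)\bs T(\A_f)}(m_v\otimes D_R^v)(t^{-1}\gamma t)\,dt .
$$
For infinite $v$ it is the same with $m_{v,\epsilon}$ in place of $m_v$. Only finitely many $\eta$ contribute at the finite places altogether, as these $\eta$ have bounded denominators and lie in $(0,1)$ at every infinite place. At infinite places termwise integration is justified by the absolute convergence of $\cK_{v,\epsilon}$. Summing over $\eta$ and folding the integral over $T(F)/Z(F)$ gives $-2\kappa$ times $\cP$ of the terms of \eqref{poincare} with $\eta(\gamma)\xi(\gamma)\ne0$. The remaining terms vanish on $T(\A_f)$ by \eqref{support}.
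\end{proof}

\section{Central derivatives}

\subsection{Shimura curves}\label{ss:curves}

Fix an infinite place $v_\infty$ and a fixed point $x_0\in\C-\R$ of $T(F)\subset B(v_\infty)^\times$. For compact open $U\subset G(\A_f)$ let $X_U$ be the Shimura curve over $F$ with complex points
$$
B(v_\infty)^\times\bs(\C-\R)\times G(\A_f)/U,
$$
completed by cusps if necessary, and let $J_U$ be its Jacobian. The geometric components of $X_U$ are indexed, through $\N$, by $F_+^\times\bs\A_f^\times/\N(U)$. The group $\Gal(F^\alg/E)$ acts on the CM points $[x_0,g]$ through left translation of $g$ by $T(\A_f)$.

We regard a CM cycle $D$ as the divisor on $X_V$
$$
\sum_{g\in T(F)\bs G(\A_f)/V}u_g^{-1}D(g)\,[x_0,g],\qquad u_g=[T(F)\cap gVg^{-1}:Z(F)\cap V].
$$
For small $U\subset V$ its pullback to $X_U$ has multiplicity $D(g)$ at $[x_0,g]$. The operator $T_\fa$ on CM cycles is pullback by the Hecke correspondence $[x,g]\mapsto\sum[x,gh]$, and we let it act on $J_V$ in this way. Its transpose is the Albanese operator.

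\begin{Rem}
The weights $u_g^{-1}$ are those of the measure on CM points in \cite[\S3.2]{How}. They are not displayed there when cycles are viewed as divisors, but they are needed: they account for the factor $u^2$ in \cite{GZ}. They are constant on the support of $Q_\chi$, so they do not affect Theorem \ref{A}.
\end{Rem}

Put $H_{F,\fs}=[Z(\A_f):Z(F)(V\cap Z(\A_f))]$, the ray class number modulo $\fs$. If $\varphi$ has central character $\chi_0$, its value on the divisor $\overline Q_\chi$ is
\begin{equation}\label{sumint}
\varphi(\overline Q_\chi)=H_{F,\fs}\,\cP(\varphi).
\end{equation}
It is enough to check this when $\overline\chi\varphi$ is the sum of the $T(F)/Z(F)$-translates of the characteristic function of a coset of $Z(\A_f)(V\cap T(\A_f))=Z(\A_f)\widehat\co_\fc^\times$. Both sides are then $H_{F,\fs}$.

The map $\Hg$ from divisors to $J_V(F^\alg)\otimes\C$ subtracts on each component the multiple of the Hodge class having the same degree. It commutes with Hecke operators. Let $\langle\,,\rangle^\NT$ be the positive definite Hermitian N\'eron-Tate pairing on $J_V(F^\alg)\otimes\C$, normalized relative to $F$.

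We now list the geometric facts to be used. Let $\C_v$ be a completed algebraic closure of $F_v$, with absolute value extending $|\cdot|_v$, and embed $F^\alg$ in $\C_v$.

\medskip\noindent\emph{Local heights} \cite{Gr2}. A divisor $D$ of degree zero on each geometric component has a Green's function $g_D$ on the complement of its support in $X_U(\C_v)$. It is unique up to a function constant on components, and is compatible with pullback and push-forward by finite maps.
\begin{itemize}
\item[(H1)] If $p$ is a local coordinate at $y$, then $g_D+\ord_y(D)\log|p|_v$ is constant near $y$ for finite $v$. For infinite $v$ it is harmonic near $y$, and this characterizes $g_D$.
\item[(H2)] Suppose the closure of $D$ in a regular model, over an extension of $F_v$ of ramification index $e'$, is orthogonal to all vertical divisors. Then one may take $g_D(y)$ to be $(\log q)/e'$ times the intersection number of the closures of $D$ and $y$.
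\item[(H3)] If $D$ and $D'$ are two such divisors with disjoint supports, defined over a finite Galois extension $F'/F$, then
$$
\langle D,D'\rangle^\NT=-\frac1{[F':F]}\sum_v\sum_{\sigma\in\Gal(F'/F)}g_{D^\sigma}(\overline{D'}{}^\sigma).
$$
\end{itemize}

\noindent\emph{Ordinary reduction} (\cite{Car}, \cite{KM}; see also \cite[\S5.4]{Zh1}). Let $v$ be split in $E$. Take $U=U_vU^v\subset V$ with $U^v$ sufficiently small and $U_v$ a principal congruence subgroup, equal to $V_v$ if $v\nmid\fn$. Over any large enough finite extension of $F_v$ there is a regular model of $X_U$, smooth if $v\nmid\fn$, with the following properties.
\begin{itemize}
\item[(O1)] CM points reduce into the ordinary locus, which is smooth. A Hecke correspondence away from $v$ that preserves each geometric component of $X_U$ preserves each irreducible component of this locus.
\item[(O2)] If $[x_0,g]$ and $[x_0,h]$ have the same reduction, then $g^v\in T(F)h^vU^v$.
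\end{itemize}
Fix such a $U$ for each split $v\mid\fn$. We take $\fp_0$ prime to these levels, and take $F_0$ to contain a narrow ray class field of sufficiently divisible conductor. Then on $X_V$ and on these finitely many $X_U$, the correspondence $T_{\fp_0}$ is symmetric and preserves each geometric component.

\medskip\noindent\emph{Uniformization.} Let $v$ be nonsplit and let $U=V_vU^v$ with $U^v\subset V^v$ sufficiently small; if $v\mid\infty$ the factor $V_v$ is absent. For a suitable choice of the identifications in \S\ref{ss:notation}, there are a smooth analytic curve $\cM$ over $\C_v$ with a continuous action of $\tilde G(F_v)$, a point $z\in\cM$, and a local isomorphism
$$
\cM\times G(\A_f^v)/U^v\longrightarrow X_U(\C_v)
$$
with the following properties.
\begin{itemize}
\item[(U1)] Its nonempty fibers are the $\tilde G(F)$-orbits. It respects the center and the Hecke operators away from $v$. It sends $(tz,g)$ to $[x_0,tg]$ for $t\in T(F_v)$, where $t=1$ if $v\mid\infty$.
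\item[(U2)] There is an \'etale $\tilde G(F_v)$-equivariant period map $p:\cM\to\mathbb P^1$, and $T(F_v)$ fixes $p(z)$. For infinite $v$ it is the inclusion of $\C-\R$.
\item[(U3)] If $v\nmid\fd\fn\fc\infty$, then $X_U$ has a smooth model, and $\cM$ is a disjoint union of discs, each mapping isomorphically onto a residue disc. They are permuted transitively by $\tilde G(F_v)$ with stabilizer $\tilde\co^\times$. The point $z$ is the canonical lifting, and for $h\in\tilde\co^\times$ one has $hz\equiv z\pmod{\varpi^n}$ if and only if $h\in\co_{E,v}+\varpi^{n-1}\tilde\co$.
\end{itemize}
For infinite $v$ this is the complex uniformization at $v$; see \cite[\S3.1]{YZZ}. For finite $v$ with $\B_v$ split, $\cM$ is a Lubin-Tate space \cite{Car} and $p$ is the map of Gross and Hopkins \cite{GH}. Otherwise $\cM$ is a Drinfeld covering of the $v$-adic upper half plane, and $p$ is the covering map \cite{Dr,Var}. The position of the CM points is recalled in \cite[\S\S8.2--8.3]{YZZ}. The congruence in (U3) is Gross's description of the endomorphisms of the canonical lifting \cite{Gr1}.

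\subsection{Intersections at split primes}

The divisors $D_R^\circ$ and $\tau Q_\chi$ have degree zero on each component, and their supports are disjoint by \eqref{support}. As $\tau$ is self-adjoint,
$$
\mathbf h(R):=\langle R\tau^2R_0\Hg(Q_\chi),\Hg(Q_\chi)\rangle^\NT=\langle D_R^\circ,\tau Q_\chi\rangle^\NT .
$$
At each place $v$ put $\cG_{R,v}=\tau g_{D_R^\circ}$, a Green's function for $D_R$. Since $\tau$ kills functions constant on components, $\cG_{R,v}$ does not depend on the choice of $g_{D_R^\circ}$. It follows that it has central character $\chi_0$ and that $\cG_{R,v}=R\,\cG_{1,v}$.

\begin{Prop}\label{geometric}
For every $R\in\TT$ we have $\displaystyle\mathbf h(R)=-H_{F,\fs}\sum_{v\ \mathrm{nonsplit}}\cP(\cG_{R,v})$.
\end{Prop}

\begin{proof}
Apply (H3). For split $v$, pull both divisors back to $X_U$. The closure of $D_R^\circ$ is orthogonal to all vertical divisors. For $v\nmid\fn$ this follows from smoothness. For $v\mid\fn$ it follows from (O1), as $D_R^\circ$ is in the image of $\tau$. By (O2) and \eqref{support}, applied at a prime $\fp_i\ne v$, the closures of $D_R^\circ$ and $\tau Q_\chi$ do not meet. All this holds for every embedding of $F^\alg$ in $\C_v$, so $v$ contributes zero by (H2).

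For nonsplit $v$, the places of $F^\alg$ above $v$ are conjugate under $\Gal(F^\alg/E)$, which acts on both divisors by the same unitary character. So every $\sigma$ in (H3) contributes $g_{D_R^\circ}(\tau\overline Q_\chi)=\cG_{R,v}(\overline Q_\chi)$. Now use \eqref{sumint}.
\end{proof}

For nonsplit $v$, let $\iota(h)\in X_U(\C_v)$ be the image of $(h_vz,h^v)$. Through $\iota$ we regard $\cG_{R,v}$ as a left $\tilde G(F)$-invariant function on $\tilde G(F_v)\times G(\A_f^v)$. By (U1) this does not change its values on $T(\A_f)$. It remains to compare it with $\cK_vD_R$.

\subsection{Intersections at inert primes away from $\fd\fn\fc$}

\begin{Prop}\label{inert}
If $v\nmid\fd\fn\fc\infty$ is inert, then $\cG_{R,v}=\cK_vD_R$ on $T(\A_f)$.
\end{Prop}

\begin{proof}
By (U1), the pullback of $D_R^\circ$ to $\cM\times G(\A_f^v)/U^v$ is $\sum_{\gamma\in T(F)\bs\tilde G(F)}\gamma^{-1}\tilde D$, where
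$$
\tilde D=\sum_{t\in T(F_v)/\co_{E,v}^\times}\ \sum_{g\in G(\A_f^v)/U^v}\chi(t)\,D_R^{\circ,v}(g)\,(tz,g).
$$
By (U3), the sections $tz$ and $h_vz$ meet only if $t^{-1}h_v\in\tilde\co^\times$. Their intersection number is then the largest $n$ with $\ord_v\,\xi(h_v)\ge2n-1$, which is $\frac12(\ord_v\,\xi(h_v)+1)$. By (H2) and Lemma \ref{mult}(b), we may take $g_{D_R^\circ}\circ\iota$ to be the series \eqref{poincare} formed with $D_R^\circ$. Apply $\tau$.
\end{proof}

\subsection{Intersections at nonsplit primes dividing $\fd\fn\fc$}

\begin{Prop}\label{bad}
Let $v\mid\fd\fn\fc$ be nonsplit. There is an automorphic form $\mathcal E_v$ on $\tilde G(F)\bs\tilde G(\A_f)/V^v$, with central character $\chi_0$, such that $\cG_{R,v}-\cK_vD_R=R\,\mathcal E_v$ on $T(\A_f)$ for all $R\in\TT$.
\end{Prop}

\begin{proof}
Put $\mathcal E_v=\cG_{1,v}-\cK_vD_1$. Both constructions commute with $\TT$, and $\tilde G(F)Z(\A_f)\bs\tilde G(\A_f)$ is compact. So we need only show that $\mathcal E_v$ is constant, where defined, near each $k\in\tilde G(\A_f)$.

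Choose the coordinate on $\mathbb P^1$ so that $T(F_v)$ acts diagonally and $p(z)=0$. Then $h^+$ is diagonal and $h^-$ is antidiagonal, so $p(hz)$ is the ratio of an entry of $h^-$ to an entry of $h^+$. Since $E_v$ is a field, this gives
\begin{equation}\label{period}
|p(hz)|_v^2=c\,|\xi(h)/\eta(h)|_v\qquad(h\in\tilde G(F_v))
\end{equation}
for a constant $c>0$. In particular $hz\in T(F_v)z$ only if $h\in T(F_v)$. By (U1), it follows that $\iota(k)$ lies in the support of $D_1$ exactly when some $\gamma\in\tilde G(F)$ has $\gamma k_v\in T(F_v)$ and $D_1^v(\gamma k^v)\ne0$.

If there is no such $\gamma$, both terms of $\mathcal E_v$ are constant near $k$. Otherwise $\gamma$ is unique modulo $T(F)$, and we may assume $\gamma=1$. By (U2), $p$ is a local coordinate at $\iota(k)$, where $D_1$ has multiplicity $D_1(k)$. For $h$ near $k$, (H1) and \eqref{period} give
$$
\cG_{1,v}(h)=-\tfrac12D_1(k)\log|\xi(h_v)|_v+\text{constant}.
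$$
By Lemma \ref{mult}(a) the term $\gamma=1$ of \eqref{poincare} has the same form. The other terms are constant near $k$.
\end{proof}

\subsection{Archimedean intersections}

\begin{Prop}\label{arch}
If $v\mid\infty$, then $\cK_{v,\epsilon}D_R\to\cG_{R,v}$ on $T(\A_f)$ as $\epsilon\to0^+$.
\end{Prop}

\begin{proof}
We argue as in \cite[II.2 and IV.6]{GZ}. If $\N(h)>0$, then $1-2\xi(h)$ is the hyperbolic cosine of the distance from $z$ to $hz$. Form the series $\cK_{v,\epsilon}D_R^\circ$, but with $m_{v,\epsilon}$ replaced, where $\xi<0$, by the Legendre function $\mathsf Q_\epsilon(1-2\xi)$. The result is $2\pi(\Delta+\epsilon(1+\epsilon))^{-1}$ applied to the divisor $D_R^\circ$, where $\Delta$ is the positive Laplacian on the open curve. The divisor is orthogonal to the locally constant functions, and $0$ is isolated in the spectrum of $\Delta$. So the series converges as $\epsilon\to0$ to a square integrable function, harmonic off the divisor and with the singularities prescribed in (H1). A square integrable harmonic function extends harmonically across a cusp. The limit is therefore a Green's function for $D_R^\circ$.

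There are constants $c_\epsilon\to1$ such that
$$
\mathsf Q_\epsilon(1+2x)-\frac{c_\epsilon}2\int_x^\infty\frac{d\rho}{\rho(1+\rho)^{1+\epsilon}}=O(x^{-2})\qquad(x\to\infty),
$$
uniformly for $0\le\epsilon\le1$. The left side is zero for $\epsilon=0$, when both terms equal $\frac12\log(1+1/x)$. By dominated convergence $\cK_{v,\epsilon}D_R^\circ$ has the same limit. Apply $\tau$.
\end{proof}

\subsection{The twisted Gross-Zagier theorem}\label{ss:final}

We need two facts about a cuspidal representation $\Pi'$ of $\GL_2(\A)$ of parallel weight $2$ and central character $\chi_0^{-1}$.
\begin{itemize}
\item[(A1)] If $\Pi'_v\cong\Pi_v$ for almost all split $v$, then $\Pi'$ is $\Pi$ or $\Pi\otimes\omega$. Indeed, by Chebotarev's theorem the associated irreducible Galois representations agree on $\Gal(F^\alg/E)$. See \cite{Ram} for an automorphic treatment.
\item[(A2)] If $\overline{\Pi'}$ is the Jacquet-Langlands lift of a representation of a totally definite $\tilde G$ on which $\cP$ is nonzero, then $L(1/2,\Pi'\times\Pi_\chi)\ne0$. This is one direction of Waldspurger's criterion \cite[Th\'eor\`eme 2]{Wal}.
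\end{itemize}

By the Jacquet-Langlands correspondence, $\Hg(Q_\chi)$ is a finite sum of Hecke eigenvectors $Q_{\chi,\Pi'}$, indexed by such $\Pi'$ unramified outside $\fn$. On $Q_{\chi,\Pi'}$ the Albanese operators have the eigenvalues of $\Pi'$, and their adjoints $T_\fa$ have those of $\overline{\Pi'}$. The decomposition is orthogonal.

\begin{Thm}\label{main}
Under Hypothesis \ref{hyp},
$$
\frac{L'(1/2,\Pi\times\Pi_\chi)}{\|\phi\|^2}=\frac{2^{[F:\Q]+1}}{H_{F,\fs}\sqrt{\N_{F/\Q}(\fd\fc^2)}}\,\langle Q_{\chi,\Pi},Q_{\chi,\Pi}\rangle^\NT .
$$
\end{Thm}

\begin{proof}
The $\TT$-modules $\mathcal A$, $\TT\cdot\Hg(Q_\chi)$, and $\TT\cdot\mathcal E_v$ for the finitely many nonsplit $v\mid\fd\fn\fc$ are finite dimensional and semisimple. Choose $R\in\TT$ acting on each as the projection to the $\lambda$-eigenspace.

No one-dimensional representation of $\tilde G$ contributes to $R\,\mathcal E_v$, since $|\lambda(T_\fp)|<q+1$. By (A1), only the representations lifting to $\overline\Pi$ and $\overline\Pi\otimes\omega$ can contribute. These have the same Rankin-Selberg $L$-function, which vanishes at the center by Proposition \ref{RS}. Thus $\cP(R\,\mathcal E_v)=0$ by (A2). Propositions \ref{inert}, \ref{bad} and \ref{arch} now show that the sums in Propositions \ref{analytic} and \ref{geometric} agree term by term, so
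\begin{equation}\label{compare}
\mathbf a(R)=2\kappa H_{F,\fs}^{-1}\,\mathbf h(R).
\end{equation}

By Proposition \ref{RS}, the contributions of $\Pi$ to $\mathbf a(R)$ and to $\mathbf h(R)$ are
$$
\lambda(\tau^2R_0)\,\frac{L'(1/2,\Pi\times\Pi_\chi)}{2^{[F:\Q]}D_F^{1/2}\|\phi\|^2}
\qquad\text{and}\qquad
\lambda(\tau^2R_0)\,\langle Q_{\chi,\Pi},Q_{\chi,\Pi}\rangle^\NT .
$$
By (A1) the only other possible contribution comes from $\Pi\otimes\omega$, when this differs from $\Pi$. If $\fd\ne\co_F$, then $\Pi\otimes\omega$ is ramified outside $\fn$ and does not occur.

If $\fd=\co_F$, then $\Pi\otimes\omega$ contributes the same amounts as $\Pi$. On the analytic side, it satisfies Hypothesis \ref{hyp}, has the same $L$-function, and has newform $(\omega\circ\det)\phi$. On the geometric side, multiply the Jacobian of the component of $X_V$ indexed by $a\in\A_f^\times$ by $\omega(a)$. This isometry fixes $\Hg(Q_\chi)$ and conjugates $T_\fa$ to $\omega(\fa)T_\fa$. It therefore exchanges $Q_{\chi,\Pi}$ and $Q_{\chi,\Pi\otimes\omega}$.

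In every case \eqref{compare} holds for the contributions of $\Pi$ alone. Divide by $\lambda(\tau^2R_0)$, which is nonzero by \eqref{nonzero}, and insert the value of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $F=\Q$ and let $\Pi$ be generated by $f$. For $p\mid S$ the conductor of $\Pi_p$ equals that of its central character, so $\Pi_p$ is a principal series with one unramified character. Hypothesis \ref{hyp} therefore holds.

Take $B(v_\infty)=\mathrm{End}_\Q(E)$, let $x_0$ be the complex structure of $E\otimes\R=\C$, and let $\cS$ be the ring preserving the completions of $\co$, $\co'$ and $\mathfrak M^{-1}$. Send $[x,g]$ to the torus $(E\otimes\R)/g\co$ with complex structure $x$, subgroup $g\mathfrak M^{-1}/g\co$, and point $ge$. This identifies $X_V(\C)$ with $X_\Gamma(\C)$. The Albanese operator $[x,g]\mapsto\sum[x,gh]$ of index $n$, normalized as in \cite[\S5.2]{How}, sends a triple to the sum of the triples mapping to it by an isogeny of degree $n$. (With the transposed convention the same eigenspace is labelled by the complex conjugate of $f$.)

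By the main theorem of complex multiplication, $Q^{[t,E]}=[x_0,t^{-1}]$. Hence the divisor $Q_\chi$ of the introduction is $u_1$ times the divisor of the CM cycle $Q_\chi$. As it has degree zero, $Q_{\chi,f}=u_1Q_{\chi,\Pi}$. The claim follows from Theorem \ref{main} and the positivity of the N\'eron-Tate pairing.
\end{proof}

\end{document}
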